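# Electrical Lie algebras of exceptional and Kac–Moody type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lam and Pylyavskyy proved that the electrical Lie algebra of type $A_{2n}$ is $\mathfrak{sp}_{2n}$. We extend this to a structure theorem for an infinite class of diagrams containing every $E_n$. We determine the electrical Lie algebras of all five exceptional types, which completes the finite types, and of affine type $A$. We also give a uniform description by invariant vectors, prove a PBW theorem for all generalized Cartan matrices and all edge parameters, and extend the cell decomposition of the nonnegative part to all finite types.

## 1. Introduction

### 1.1 Definitions

Let $k$ be a field of characteristic $0$ and $A=(a_{ij})_{i,j\in I}$ a generalized Cartan matrix. Let $\mathfrak g=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n$ be the Lie algebra with generators $e_i,f_i,h_i$ and the Chevalley–Serre relations, where $[h_i,e_j]=a_{ij}e_j$. It is graded by the root lattice, and hence by height. Put $\mathfrak b_-=\mathfrak n_-\oplus\mathfrak h$.

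Choose scalars $b_{ij}$ for $i\ne j$, with $b_{ij}=0$ unless $a_{ij}=-1$. Let $\mathfrak e(A,b)$ be the Lie algebra with generators $u_i$ and relations
$$(\operatorname{ad}u_i)^{1-a_{ij}}u_j=-2b_{ij}u_i\qquad(i\neq j).$$
The **electrical Lie algebra** $\mathfrak e(A)$ of [LP] is the case where $b_{ij}=1$ whenever $a_{ij}=-1$.

Call $b$ *symmetric* if $b_{ij}=b_{ji}$ whenever $a_{ij}=a_{ji}=-1$. Rescaling $u_i$ by $\gamma_i$ multiplies $b_{ij}$ by $\gamma_i\gamma_j$. So if the diagram is a forest, every symmetric $b$ that is nonzero on all pairs with $a_{ij}=-1$ gives an algebra isomorphic to $\mathfrak e(A)$.

Filter $\mathfrak e(A,b)$ by bracket length in the generators. There is a natural surjection $\mathfrak n\to\operatorname{gr}\mathfrak e(A,b)$. Call $\mathfrak e(A,b)$ *flat* if this map is an isomorphism.

### 1.2 Previously known results

The literature is cited from memory, and claims of novelty are to the best of my knowledge.

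* Lam and Pylyavskyy [LP] proved $\mathfrak e(A_{2n})\cong\mathfrak{sp}_{2n}$ and a cell decomposition of the nonnegative part in that type. They also found $\mathfrak e(B_2)\cong\mathfrak{gl}_2$ and a faithful representation of the six-dimensional algebra $\mathfrak e(G_2)$. They conjectured that $\dim\mathfrak e(A)=\dim\mathfrak n$ in finite type, and that $\mathfrak e(A)$ is infinite-dimensional otherwise.
* Su [Su] proved the dimension conjecture and described the structure in the classical types. Related dimension results for Lie algebras generated by extremal elements appear in [DP].
* Berenstein, Gainutdinov and Gorbounov [BGG] embedded $\mathfrak e(A,b)$ in $\mathfrak g$ and proved flatness for the *vertex parameters* $b_{ij}=a_{ji}t_it_j$. This gives the dimension in every finite type. They also treated arbitrary edge parameters for several families, including $\mathfrak{sl}_n$, $\mathfrak{so}_n$ and $\mathfrak{sp}_{2n}$.

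I know of no earlier determination of the isomorphism type for $F_4,E_6,E_7,E_8$, and no proof of flatness for general $(A,b)$.

### 1.3 New results

Call $A$ an **even caterpillar** if $I=\{1,\dots,n-1\}\sqcup L$, with $n\ge2$ even, and:

* the *spine* $1,\dots,n-1$ is a path of type $A_{n-1}$;
* each *leaf* $\ell\in L$ has exactly one neighbour, an odd spine vertex $p(\ell)$, and $a_{p(\ell),\ell}=-1$.

The entry $a_{\ell,p(\ell)}$ may be any negative integer. Examples include $A_r$, $D_r$, $G_2$, every $E_r$ (including affine $E_9$ and hyperbolic $E_{10}$), the affine diagrams $\tilde D_{2r}$ and $\tilde E_7$, and all simply laced stars.

Grade $\mathfrak g=\bigoplus\mathfrak g_d$ by giving the simple roots of the leaves degree $1$ and those of the spine degree $0$. The spine generates $\mathfrak{sl}(V)$, where $V$ has basis $\epsilon_1,\dots,\epsilon_n$, and we take $e_i=E_{i+1,i}$ and $f_i=E_{i,i+1}$. Each $e_\ell$ generates an integrable lowest weight $\mathfrak{sl}(V)$-module, so
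$$\mathfrak g_1=\bigoplus_{\ell\in L}\Lambda^{p(\ell)}V,\qquad e_\ell=\epsilon_1\wedge\dots\wedge\epsilon_{p(\ell)}.$$

Give $V$ the symplectic form with $\omega(\epsilon_i,\epsilon_{i+1})=1$ and $\omega(\epsilon_i,\epsilon_j)=0$ for $|i-j|\ne1$. Contraction with powers of $\omega$ gives an $\mathfrak{sp}(V)$-equivariant map $c:\mathfrak g_1\to V$. On each summand it is
$$c(x_1\wedge\dots\wedge x_p)=\sum_j(-1)^{j-1}\operatorname{Pf}\big(\omega(x_r,x_s)\big)_{r,s\ne j}\,x_j .$$
Put $z=\epsilon_2+\epsilon_4+\dots+\epsilon_n$. Write $y_1$ for the degree one component of $y\in\mathfrak g_{>0}$.

**Theorem A.** *For every even caterpillar,*
$$\mathfrak e(A)\cong\mathfrak L:=\{X+y\in\mathfrak{sp}(V)\ltimes\mathfrak g_{>0}\;:\;Xz=c(y_1)\}.$$
*If $A$ has finite type and $L\neq\emptyset$, then also*
$$\mathfrak e(A)\cong\mathfrak L_0:=\mathfrak{sp}(V)\ltimes(\ker c\oplus\mathfrak g_{\ge2}).$$

The main theorem of [LP] is the case of one simply attached leaf at vertex $1$. There $\mathfrak g_{>0}=V$ and $c=\mathrm{id}$, so $\mathfrak e(A_n)\cong\mathfrak{sp}_n$.

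Write $\Lambda^p_0$ for the primitive part of an exterior power. For a symplectic module $W$, write $\operatorname{Heis}(W)=W\oplus k$ for its Heisenberg algebra.

**Theorem B.** *The exceptional electrical Lie algebras are as follows.*

| Type | $\mathfrak e(A)$ | Dimension |
|---|---|---|
| $G_2$ | $(\mathfrak{sp}_2\ltimes k^2)\oplus k$ | $3+3$ |
| $F_4$ | $(\mathfrak{sp}_4\oplus\mathfrak{sp}_2)\ltimes\operatorname{Heis}(\Lambda^2_0k^4\otimes k^2)$ | $13+11$ |
| $E_6$ | $\mathfrak{sp}_6\ltimes\operatorname{Heis}(\Lambda^3_0k^6)$ | $21+15$ |
| $E_7$ | $\mathfrak{sp}_6\ltimes\big(\Lambda^3k^6\oplus(\Lambda^2k^6\oplus k)\oplus k^6\big)$ | $21+42$ |
| $E_8$ | $\mathfrak{sp}_8\ltimes\big(\Lambda^3_0k^8\oplus\Lambda^2k^8\oplus k^8\big)$ | $36+84$ |

*In the last two rows the radical is displayed in degrees $1,2,3$, with the bracket inherited from $\mathfrak g$. In types $G_2,E_7,E_8$, the algebra $\mathfrak e(A)$ is isomorphic to the centralizer in $\mathfrak g$ of a nilpotent element of type $\tilde A_1,4A_1,4A_1$ respectively.*

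Affine type $A$ is singled out in [LP] as the most interesting infinite case. For $N\geq 3$, put
$$C=E_{12}+\dots+E_{N-1,N}+\zeta E_{N1},\qquad\Omega=C+C^{-1}$$
in $\operatorname{Mat}_N(k[\zeta^{\pm1}])$. This algebra has $k$-basis $E_{ii}C^m$, with $E_{ii}C=CE_{i+1,i+1}$ and indices modulo $N$. It therefore has a $k$-linear anti-involution defined by $E_{ii}^*=E_{ii}$ and $C^*=-C^{-1}$.

**Theorem C.** $\ \mathfrak e(\tilde A_{N-1})\cong\{S\Omega: S^*=S,\ \operatorname{tr}(S\Omega)=0\}$.

For arbitrary $A$ and $t\in k^I$, let $\mathfrak e_t\subset\mathfrak g$ be the subalgebra of [BGG] generated by
$$u_i=e_i+t_ih_i-t_i^2f_i.\tag{1}$$
If the diagram is a forest and all $t_i\ne0$, then $\mathfrak e_t\cong\mathfrak e(A)$ by Lemma 2 below. For $\lambda\in\mathbb Z_{\ge0}^I$, let $L_\lambda$ be the $\mathfrak g$-module generated by $v_\lambda$ with relations
$$f_iv_\lambda=0,\qquad h_iv_\lambda=-\lambda_iv_\lambda,\qquad e_i^{\lambda_i+1}v_\lambda=0.$$

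**Theorem D.**

1. *As an $\mathfrak e_t$-module, $L_\lambda\cong U(\mathfrak e_t)/\sum_iU(\mathfrak e_t)u_i^{\lambda_i+1}$. Its $\mathfrak e_t$-invariant functionals form a line, spanned by a functional $\xi_\lambda$ with $\xi_\lambda(v_\lambda)=1$.*
2. *If $A$ is symmetrizable, $\mathfrak e_t$ is exactly the common annihilator in $\mathfrak g$ of the $\xi_\lambda$ with $\lambda$ fundamental.*

*In particular, in finite type every finite-dimensional irreducible $\mathfrak g$-module has exactly one line of $\mathfrak e_t$-invariant vectors.*

Thus electrical Lie algebras give *model spaces* in the sense of Gelfand–Zelevinsky [GZ] and Luna [Lu]. The known model spaces, especially the model orbit of $E_8$ [AHV], suggested Theorem B. The proofs do not use those works.

**Theorem E.** *For every generalized Cartan matrix, $\mathfrak e(A,b)$ is flat if and only if $b$ is symmetric. In particular, both conjectures of [LP] hold for all diagrams.*

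Vertex parameters do not cover this statement. On the complete graph with $r$ vertices they supply at most $r$ of the $\binom r2$ parameters. On a 4-cycle with two opposite double edges they miss $\mathfrak e(A)$ itself.

Theorem F, in §8, extends the cell decomposition of [LP] to all finite types.

## 2. Leading terms

This section recalls the vertex construction of [BGG] and the leading-term argument behind it.

**Lemma 1.** *Let $\phi:\mathfrak e(A,b)\to\mathfrak g$ be a homomorphism with $\phi(u_i)\in k^\times e_i+\mathfrak b_-$ for all $i$. Then $\mathfrak e(A,b)$ is flat, $\phi$ is injective, and $\mathfrak g=\operatorname{im}\phi\oplus\mathfrak b_-$. The same holds with $\mathfrak g$ replaced by its quotient by a central subspace of $\mathfrak h$.*

*Proof.* Let $F_d$ be the bracket-length filtration, with $F_0=0$. Let $\mathfrak g^{\le d}$ be the part of $\mathfrak g$ of height at most $d$, and $\mathfrak n^d$ the part of height $d\geq1$. Then $\phi(F_d)\subset\mathfrak g^{\le d}$. The composite
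$$\mathfrak n^d\twoheadrightarrow F_d/F_{d-1}\longrightarrow\mathfrak g^{\le d}/\mathfrak g^{\le d-1}=\mathfrak n^d$$
is induced by rescaling the $e_i$, so both arrows are bijective. Hence $\mathfrak e(A,b)$ is flat and maps bijectively to $\mathfrak g/\mathfrak g^{\le0}=\mathfrak g/\mathfrak b_-$. ∎

**Lemma 2** ([BGG]). *Put $b_{ij}=a_{ji}t_it_j$ when $a_{ij}=-1$. Then $\mathfrak e(A,b)$ is flat, formula (1) identifies it with $\mathfrak e_t$, and $\mathfrak g=\mathfrak e_t\oplus\mathfrak b_-$.*

*Proof.* The element $u_i=\exp(-t_i\operatorname{ad}f_i)e_i$ is nilpotent in $\mathfrak s_i=\langle e_i,h_i,f_i\rangle$. For $j\ne i$, each of $e_j,f_j$ generates an $\mathfrak s_i$-module of dimension $1-a_{ij}$, and $h_j-\frac12a_{ji}h_i$ commutes with $\mathfrak s_i$. Thus
$$(\operatorname{ad}u_i)^{1-a_{ij}}u_j=\tfrac12a_{ji}t_j(\operatorname{ad}u_i)^{1-a_{ij}}h_i.$$
In $\mathfrak s_i$ one computes $(\operatorname{ad}u_i)^2h_i=-4t_iu_i$. The right side is therefore $-2a_{ji}t_it_ju_i$ if $a_{ij}=-1$, and zero otherwise. Apply Lemma 1. ∎

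## 3. Proof of Theorem A

The diagram is a tree, so we may take $b_{ij}=-1$ whenever $a_{ij}=-1$. The inhomogeneous relations then read $[u_i,[u_i,u_j]]=2u_i$.

For $v\in V$, define $\tau_v\in\mathfrak{sp}(V)$ by $\tau_v(x)=\omega(v,x)v$. We have $\tau_v\tau_w=0$ if $\omega(v,w)=0$, and in general
$$[\tau_v,[\tau_v,\tau_w]]=-2\tau_v\tau_w\tau_v=2\omega(v,w)^2\tau_v.\tag{2}$$
For odd $p<n$, put $\eta_p=\epsilon_1+\epsilon_3+\dots+\epsilon_p$. Then
$$\omega(\eta_p,\epsilon_j)=\delta_{j,p+1},\qquad\omega(\eta_p,\eta_{p'})=0,\qquad\omega(\epsilon_j,z)=\delta_{j,1}.\tag{3}$$
With the convention $f_n=0$, define
$$\hat u_i=\tau_{\epsilon_{i+1}}=-e_i+f_{i+1}\quad(1\le i<n),\qquad\hat u_\ell=e_\ell+\tau_{\eta_{p(\ell)}}\quad(\ell\in L).$$

The map $\tau_{\eta_p}$ sends $\epsilon_{p+1}$ to $\eta_p$ and kills the other basis vectors. It therefore lies in $\mathfrak n_-\cap\mathfrak{sl}(V)$ and commutes with every $e_\ell$.

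**Step 1: the relations hold.** The relations within the spine follow from (2) and the sentence preceding it. By (3), the $\hat u_\ell$ commute with one another, and $\hat u_\ell$ commutes with $\hat u_i$ for $i\ne p(\ell)$.

Fix a leaf $\ell$, and put $p=p(\ell)$ and $m=-a_{\ell p}$. We have
$$[e_\ell,\hat u_p]=-[e_\ell,e_p]=\epsilon_1\wedge\dots\wedge\epsilon_{p-1}\wedge\epsilon_{p+1}.$$
This vector is killed by $\hat u_p$. So (2) gives $[\hat u_p,[\hat u_p,\hat u_\ell]]=2\hat u_p$.

For the remaining relation, write $\operatorname{ad}\hat u_\ell=D+S$, where $D=\operatorname{ad}e_\ell$ and $S=\operatorname{ad}\tau_{\eta_p}$ commute. Then
$$S^2\hat u_p=2\tau_{\eta_p},\qquad SD\hat u_p=\epsilon_1\wedge\dots\wedge\epsilon_{p-1}\wedge\eta_p=e_\ell,\qquad D^{m+1}\hat u_p=0,$$
the last by the Serre relation. Hence
$$(D+S)^2\hat u_p=D^2\hat u_p+2\hat u_\ell.$$
For $m=1$ this is the required relation. For $m\ge2$, use $SD^2\hat u_p=De_\ell=0$ to obtain
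$$(D+S)^{m+1}\hat u_p=D^{m+1}\hat u_p=0.$$

By Lemma 1, the elements $\hat u_i,\hat u_\ell$ generate a subalgebra $\mathfrak m\cong\mathfrak e(A)$ with $\mathfrak g=\mathfrak m\oplus\mathfrak b_-$.

**Step 2: $\mathfrak m\subset\mathfrak L$.** If $X+y$ and $X'+y'$ lie in $\mathfrak L$, then
$$[X,X']z=Xc(y_1')-X'c(y_1)=c(Xy_1'-X'y_1).$$
So $\mathfrak L$ is a subalgebra. By (3), $\hat u_iz=0$ and $\tau_{\eta_p}z=\eta_p$. In the formula for $c(e_\ell)$, the Pfaffian is $1$ for odd $j$ and $0$ for even $j$. Thus $c(e_\ell)=\eta_{p(\ell)}$, and all the generators lie in $\mathfrak L$.

**Step 3: equality.** Both algebras lie in $\mathfrak p=\mathfrak{sl}(V)\oplus\mathfrak g_{>0}$. By Step 1, $\mathfrak p=\mathfrak m\oplus(\mathfrak p\cap\mathfrak b_-)$. The second summand is a Borel subalgebra of $\mathfrak{sl}(V)$, so
$$\operatorname{codim}_{\mathfrak p}\mathfrak m=\tbinom{n+1}2-1.$$
Since $\mathfrak{sp}(V)z=V$, we also have
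$$\operatorname{codim}_{\mathfrak p}\mathfrak L=(n^2-1)-\tbinom{n+1}2+n=\tbinom{n+1}2-1.$$
These codimensions are finite and equal, so $\mathfrak m=\mathfrak L$.

**Step 4: finite type.** If $L\ne\emptyset$, then $c$ is nonzero, and hence surjective because $V$ is irreducible. Choose $q\in\mathfrak g_1$ with $c(q)=z$. In finite type, $\exp(\operatorname{ad}q)$ is an automorphism of $\mathfrak{sp}(V)\ltimes\mathfrak g_{>0}$. It preserves the degree zero component $X$ and replaces $y_1$ by $y_1-Xq$. Since $c(y_1-Xq)=c(y_1)-Xz$, it carries $\mathfrak L$ onto $\mathfrak L_0$. ∎

## 4. Proof of Theorem B

### Types $G_2,E_6,E_7,E_8$

These are even caterpillars. The following standard gradings are read from the root systems. The pieces are listed as $\mathfrak{sp}(V)$-modules, and $\mathfrak g_d=0$ for $d>3$.

| Type | $n$ | Leaves at | $\mathfrak g_1$ | $\mathfrak g_2$ | $\mathfrak g_3$ | $\ker c$ |
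|---|---|---|---|---|---|---|
| $G_2$ | 2 | 1 (triple edge) | $V$ | $k$ | $V$ | $0$ |
| $E_6$ | 6 | 3 | $\Lambda^3V$ | $k$ | $0$ | $\Lambda^3_0V$ |
| $E_7$ | 6 | 1, 3 | $V\oplus\Lambda^3V$ | $\Lambda^2V\oplus k$ | $V$ | $\cong\Lambda^3V$ |
| $E_8$ | 8 | 3 | $\Lambda^3V$ | $\Lambda^2V$ | $V$ | $\Lambda^3_0V$ |

In type $E_6$, the bracket on $\mathfrak g_1$ is the wedge pairing into $\Lambda^6V$. The nonisomorphic self-dual summands of $\Lambda^3V=\Lambda^3_0V\oplus V$ are orthogonal, so this pairing is nondegenerate on $\Lambda^3_0V$. Theorem A now gives these four rows of Theorem B.

### The centralizer description

In types $G_2,E_7,E_8$, the space $\mathfrak g_2^{\mathfrak{sp}(V)}$ has dimension $1,2,1$ respectively. The space $\operatorname{Hom}_{\mathfrak{sp}(V)}(\ker c,\mathfrak g_3)$ has dimension $0,1,0$. So some nonzero invariant $x\in\mathfrak g_2$ commutes with $\ker c$, and therefore with all of $\mathfrak L_0$.

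We claim that $[\mathfrak g_0,x]=\mathfrak g_2$. This is clear for $G_2$. For $E_8$ it holds because $x$ is a nondegenerate alternating tensor.

For $E_7$, refine the grading using the two leaves. The summands of $\mathfrak g_1$ have bidegrees $(1,0),(0,1)$, those of $\mathfrak g_2$ have bidegrees $(1,1),(0,2)$, and $\mathfrak g_3$ has bidegree $(1,2)$. Suppose $x$ lay in one summand of $\mathfrak g_2$. It would then commute with one summand of $\mathfrak g_1$ for degree reasons. That summand and $\ker c$ together span $\mathfrak g_1$, so $x$ would be central in $\mathfrak g_{>0}$. But that centre is $\mathfrak g_3$. Hence $x$ consists of a nondegenerate alternating tensor and a nonzero scalar. The centre of $\mathfrak g_0$ scales these independently, which proves the claim.

Over $\bar k$, the element $x$ thus lies in the open orbit of the Levi subgroup on $\mathfrak g_2$. The three gradings are those given by the weighted Dynkin diagrams of the nilpotent orbits $\tilde A_1,4A_1,4A_1$, of dimensions $8,70,128$ [CM, §8.4]. So $x$ belongs to the stated orbit, and its centralizer has dimension $6,63,120$ respectively. This equals $\dim\mathfrak L_0$, so the centralizer is $\mathfrak L_0$.

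### Type $F_4$

Let $\mathfrak g$ have type $E_6$, with diagram involution $\sigma$. Let $\mathfrak e=\mathfrak e_t$ with all $t_i=1$. Its parameters are $b_{ij}=-1$, as in §3, and $\sigma$ permutes its generators.

The fixed algebra $\mathfrak g^\sigma$ has type $F_4$, with orbit sums as Chevalley generators. Its elements (1) are therefore the orbit sums of the $u_i$. By Lemma 2, they generate a copy of $\mathfrak e(F_4)$ inside $\mathfrak e^\sigma$. Both algebras are complements to $\mathfrak b_-^\sigma$ in $\mathfrak g^\sigma$, so
$$\mathfrak e(F_4)\cong\mathfrak e^\sigma,\qquad\dim\mathfrak e^\sigma=24.$$

Identify $\mathfrak e$ with $\mathfrak{sp}(V)\ltimes\operatorname{Heis}(\Lambda^3_0V)$ as in §3. The projection to $\mathfrak{sp}(V)$ sends each generator $u_i$ to $\tau_{v_i}$, where $v_i=\epsilon_{i+1}$ for $1\le i\le5$ and $v_\ell=\eta_3$. These six vectors form a basis of $V$. Define
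$$g:\quad v_1\leftrightarrow v_5,\qquad v_2\leftrightarrow-v_4,\qquad v_3\mapsto v_3,\qquad v_\ell\mapsto v_\ell.$$
This is a symplectic involution, with eigenspaces $V_+$ and $V_-$ of dimensions $4$ and $2$. The automorphism induced by $\sigma$ on the quotient $\mathfrak{sp}(V)$ is $\operatorname{Ad}g$.

In characteristic zero, a finite group of automorphisms preserves some Levi subalgebra [Ta]. By Malcev's theorem, Levi subalgebras are conjugate under automorphisms that are trivial modulo the radical. So we may assume that $\sigma$ preserves $\mathfrak{sp}(V)$.

Then $\sigma$ preserves $\Lambda^3_0V=[\mathfrak{sp}(V),\operatorname{Heis}(\Lambda^3_0V)]$. By Schur's lemma it acts there as $\pm g$. It consequently fixes the centre of the Heisenberg algebra.

The eigenspace decomposition for $g$ is
$$\Lambda^3_0V\cong V_+\oplus(\Lambda^2_0V_+\otimes V_-).$$
The summands have dimensions $4$ and $10$. They are orthogonal for the wedge pairing, so each is symplectic. The fixed part of $\mathfrak{sp}(V)$ is $\mathfrak{sp}(V_+)\oplus\mathfrak{sp}(V_-)$, of dimension $13$. Since $24=13+10+1$, the summand fixed by $\sigma$ is the second one. This gives the $F_4$ row. ∎

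## 5. Proof of Theorem C

The quotient of $\mathfrak g$ by its centre is $\mathfrak{sl}_N(k[\zeta^{\pm1}])$. In it, $e_i=E_{ii}C$, and height is degree in $C$. Put
$$\hat u_i=E_{ii}\Omega=e_i+f_{i-1}.$$
Generators of this form appear in [La] and [BGG]. We determine the algebra they generate.

We have $\hat u_i\hat u_j=0$ unless $j\equiv i\pm1$, and $\hat u_i\hat u_{i\pm1}\hat u_i=\hat u_i$. These identities imply the electrical relations. By Lemma 1, the $\hat u_i$ generate a complement $\mathfrak m\cong\mathfrak e(\tilde A_{N-1})$ to $\mathfrak b_-$.

Let $\mathfrak m'$ be the space in the theorem. It is a Lie algebra, because $\Omega^*=-\Omega$ and
$$[S\Omega,S'\Omega]=(S\Omega S'-S'\Omega S)\Omega.$$
It contains the $\hat u_i$, so it contains $\mathfrak m$.

The map $*$ reverses degrees. A nonzero $S=S^*$ therefore has top degree at least $0$, and then $S\Omega$ has top degree at least $1$. Thus $\mathfrak m'\cap\mathfrak b_-=0$, which forces $\mathfrak m'=\mathfrak m$. ∎

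## 6. Proof of Theorem D

**(1)** Let $M_\lambda=U(\mathfrak g)\otimes_{U(\mathfrak b_-)}kv_\lambda$ be the lowest weight Verma module. Since $\mathfrak g=\mathfrak e_t\oplus\mathfrak b_-$, the PBW theorem shows that $M_\lambda$ is free over $U(\mathfrak e_t)$ on $v_\lambda$.

The weight vector $v^{(i)}=e_i^{\lambda_i+1}v_\lambda$ is killed by every $f_j$. Hence $U(\mathfrak g)v^{(i)}=U(\mathfrak e_t)v^{(i)}$. Since $f_i$ acts locally nilpotently on $M_\lambda$, we may compute
$$u_i^{\lambda_i+1}v_\lambda=\exp(-t_if_i)\,e_i^{\lambda_i+1}\exp(t_if_i)v_\lambda=v^{(i)}.$$
This gives the stated presentation of $L_\lambda=M_\lambda/\sum_iU(\mathfrak g)v^{(i)}$.

The relations lie in the augmentation ideal of $U(\mathfrak e_t)$. So $L_\lambda/\mathfrak e_tL_\lambda$ is one-dimensional, spanned by the image of $v_\lambda$.

**(2)** The common annihilator $\mathfrak a$ is a subalgebra containing $\mathfrak e_t$. It suffices to show that $\mathfrak a\cap\mathfrak b_-=0$.

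If $y\in\mathfrak a\cap\mathfrak b_-$, then $\xi_\lambda(yv_\lambda)=0$ for all fundamental $\lambda$. This says that the $\mathfrak h$-component of $y$ vanishes. Thus $\mathfrak a\cap\mathfrak b_-\subset\mathfrak n_-$.

Suppose this space is nonzero. Choose a nonzero $y$ in it whose top component $y'$ has the largest possible height. For symmetrizable $A$, no nonzero element of $\mathfrak n_-$ commutes with all the $e_i$ [Ka, Lemma 1.5 and Theorem 9.11]. Choose $i$ with $[e_i,y']\ne0$. Then $[u_i,y]$ lies in $\mathfrak a\cap\mathfrak b_-$ and has larger top height, a contradiction.

In finite type, the duals of the $L_\lambda$ are exactly the finite-dimensional irreducible modules. This gives the last assertion. ∎

## 7. Proof of Theorem E

**Necessity.** Suppose $a_{ij}=a_{ji}=-1$. The Jacobi identity gives
$$[u_j,[u_i,[u_i,u_j]]]=[u_i,[u_j,[u_i,u_j]]].$$
Hence $(b_{ij}-b_{ji})[u_i,u_j]=0$. Flatness implies $[u_i,u_j]\ne0$, so $b_{ij}=b_{ji}$.

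For sufficiency, we reduce to rank three by lifting syzygies, a standard method in PBW deformation theory. We use one external result.

> **Homology theorem.** The root-lattice degrees occurring in $H_p(\mathfrak n,k)=\operatorname{Tor}_p^{U(\mathfrak n)}(k,k)$ are the elements $\rho-w\rho$, where $w$ has length $p$ in the Weyl group.

This is due to Kostant in finite type and to Garland–Lepowsky [GL] in the symmetrizable case. Kumar [Ku] proved it for the Serre-presented algebra of an arbitrary generalized Cartan matrix. Since $\mathfrak n$ is defined over $\mathbb Q$, it holds over $k$. In particular, **every degree occurring in $H_3(\mathfrak n,k)$ involves at most three simple roots.**

**Step 1: a criterion for flatness.** Let $T=k\langle x_i:i\in I\rangle$, with augmentation ideal $T_+$. Put
$$r_{ij}=(\operatorname{ad}x_i)^{1-a_{ij}}x_j,\qquad\tilde r_{ij}=r_{ij}+2b_{ij}x_i.$$
Let $R$ have a basis of symbols $[ij]$ for $i\neq j$, graded like the $r_{ij}$, and put $M=T\otimes R\otimes T$. Define bimodule maps $\mu,\tilde\mu:M\to T$ by $[ij]\mapsto r_{ij}$ and $[ij]\mapsto\tilde r_{ij}$. With $\mathcal I=\mu(M)$, we have
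$$U:=U(\mathfrak n)=T/\mathcal I,\qquad U(\mathfrak e(A,b))=T/\tilde\mu(M).$$

Let $Z=\ker\mu$. Let $Z'$ be the span of the leading forms, for total degree, of elements of $\ker\tilde\mu$. It is a sub-bimodule of $Z$. We claim that the following are equivalent:

* (i) $\mathfrak e(A,b)$ is flat;
* (ii) $\dim\tilde\mu(M_{\le d})\le\dim\mu(M_{\le d})$ for all $d$;
* (iii) $Z'=Z$.

By PBW, $\operatorname{gr}U(\mathfrak e(A,b))=U(\operatorname{gr}\mathfrak e(A,b))$. So (i) says that all leading forms of elements of $\tilde\mu(M)$ lie in $\mathcal I$. The leading forms of $\tilde\mu(M_{\le d})$ span a space of dimension $\dim\tilde\mu(M_{\le d})$ containing $\mu(M_{\le d})=\mathcal I_{\le d}$. This proves (i)⇔(ii). The equivalence (ii)⇔(iii) follows from rank–nullity, since $\dim Z'_{\le d}=\dim(\ker\tilde\mu\cap M_{\le d})$.

By (ii), flatness is a Zariski closed condition on $b$ and is unaffected by field extension. We may assume that $k$ is algebraically closed.

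**Step 2: rank at most three.** For any nonzero $\gamma_{12},\gamma_{13},\gamma_{23}$, the equations $t_it_j=\gamma_{ij}$ have a solution: take $t_1^2=\gamma_{12}\gamma_{13}/\gamma_{23}$ and solve for $t_2,t_3$. So when $|I|\le3$, vertex parameters are dense among all symmetric parameters. Lemma 2 and closedness give flatness for every symmetric $b$.

**Step 3: generators of $Z$.** Let $Z_0\subset Z$ be the sub-bimodule spanned by the elements $m\mu(m')-\mu(m)m'$, for homogeneous $m,m'\in M$. Each such element, if nonzero, is the leading form of
$$m\tilde\mu(m')-\tilde\mu(m)m'\in\ker\tilde\mu.$$
Hence $Z_0\subset Z'$.

Left ideals of a free algebra are free modules, so $0\to Z\to M\to\mathcal I\to0$ splits as a sequence of left $T$-modules. We obtain an exact sequence
$$0\to Z/T_+Z\to R\otimes T\to\mathcal I/T_+\mathcal I\to0.$$
The image of $Z_0$ in $R\otimes T$ is $R\otimes\mathcal I$. Also, $\mathcal I/T_+\mathcal I$ is the kernel of the map $T_+/T_+\mathcal I=T_1\otimes U\to U$. Putting $K=Z/(T_+Z+Z_0)$, we therefore have an exact sequence of right $U$-modules
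$$0\to K\to R\otimes U\to T_1\otimes U\to U\to k\to0.$$
Dimension shifting gives an exact sequence
$$0\to H_3(\mathfrak n,k)\to K\otimes_Uk\to R,$$
in which
$$K\otimes_Uk=Z/(T_+Z+ZT_++Z_0).$$

All these maps respect the root-lattice grading. By the homology theorem, every degree in this last quotient involves at most three simple roots. By the graded Nakayama lemma, $Z$ is generated as a bimodule by $Z_0$ and by homogeneous elements whose degrees are supported on subsets $J\subset I$ with $|J|\le3$.

**Step 4: conclusion.** A generator supported on $J$ involves only the $x_i$ and $[ij]$ with $i,j\in J$. It is therefore a syzygy for the submatrix $A_J$. By Step 2 and criterion (iii) for $A_J$, it lies in $Z'$. Thus $Z'=Z$, and $\mathfrak e(A,b)$ is flat.

Finally, $\mathfrak n$ is finite-dimensional exactly in finite type, where its dimension is the number of positive roots. This gives both conjectures of [LP]. ∎

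## 8. The nonnegative part

Let $A$ have finite type, and let $G$ be the simply connected split algebraic group over $\mathbb R$, with Weyl group $W$. In (1), take $t_i=\pm1$ with opposite signs at adjacent vertices. Then $b_{ij}>0$ whenever $a_{ij}=-1$, so positive multiples of the $u_i$ are the generators of $\mathfrak e(A)$. Put $x_i(a)=\exp(au_i)\in G(\mathbb R)$.

**Theorem F.** *For a reduced word $i_1\dots i_r$ of $w\in W$, the map*
$$\mathbb R_{>0}^r\to G(\mathbb R),\qquad(a_1,\dots,a_r)\mapsto x_{i_1}(a_1)\cdots x_{i_r}(a_r)$$
*is a homeomorphism onto a set $E(w)$ that depends only on $w$. The monoid generated by the $x_i(a)$ with $a\ge0$ is the disjoint union of the $E(w)$.*

*Proof.* The element $u_i$ is nilpotent in $\mathfrak s_i$ and does not lie in $\mathfrak b_-$. So $a\mapsto x_i(a)B_-$ embeds $\mathbb R^\times$ in $B_-s_iB_-/B_-$. For a reduced word, multiplication gives the standard isomorphism
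$$B_-s_{i_1}B_-\times^{B_-}\dots\times^{B_-}B_-s_{i_r}B_-/B_-\;\cong\;B_-wB_-/B_-.$$
The product therefore lies in $B_-wB_-$, and it determines $a_1$, then $a_2$, and so on, continuously. This proves the homeomorphism statement and disjointness for different $w$.

Independence of the reduced word reduces to the longest element in rank two. Type $A_1\times A_1$ is clear. In type $A_2$, the elements $u_i,[u_i,u_j],u_j$ form an $\mathfrak{sl}_2$-triple. So the $SL_2$ identity of [LP] applies:
$$x_i(a)x_j(b)x_i(c)=x_j(bc/d)\,x_i(d)\,x_j(ab/d),\qquad d=a+c+abc.$$
This settles all simply laced types.

For $B_2$ and $G_2$ we use Lusztig's folding argument from total positivity. The group is the fixed group of a diagram automorphism $\sigma$ in type $A_3$ or $D_4$. Each $x_i(a)$ is the product of the commuting elements $x_j(a)$ over a $\sigma$-orbit. Both reduced words of the longest element unfold to reduced words of the longest element $\tilde w_0$ of the larger group. By uniqueness of parameters, a point of $E(\tilde w_0)$ is $\sigma$-fixed exactly when its parameters are constant on each orbit block. Both words therefore have image $E(\tilde w_0)^\sigma$.

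Finally, let $a>0$. If $ws_i>w$, then $E(w)x_i(a)\subset E(ws_i)$. Otherwise $w$ has a reduced word ending in $i$, and $E(w)x_i(a)\subset E(w)$. So the sets $E(w)$ cover the monoid. ∎

## References

* [AHV] J. Adams, J.-S. Huang, D. Vogan, *Functions on the model orbit in $E_8$*, Represent. Theory 2 (1998).
* [BGG] A. Berenstein, A. Gainutdinov, V. Gorbounov, *Generalized electrical Lie algebras*, arXiv (2024).
* [CM] D. Collingwood, W. McGovern, *Nilpotent Orbits in Semisimple Lie Algebras*, 1993.
* [DP] J. Draisma, J. in 't panhuis, *Constructing simply laced Lie algebras from extremal elements*, Algebra Number Theory 2 (2008).
* [GL] H. Garland, J. Lepowsky, *Lie algebra homology and the Macdonald–Kac formulas*, Invent. Math. 34 (1976).
* [GZ] I. Gelfand, A. Zelevinsky, *Models of representations of classical groups and their hidden symmetries*, Funct. Anal. Appl. 18 (1984).
* [Ka] V. Kac, *Infinite Dimensional Lie Algebras*, 3rd ed., 1990.
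* [Ku] S. Kumar, *Bernstein–Gelfand–Gelfand resolution for arbitrary Kac–Moody algebras*, Math. Ann. 286 (1990). See also *Kac–Moody Groups, their Flag Varieties and Representation Theory*, Chapter IX.
* [La] T. Lam, *Electroid varieties and a compactification of the space of electrical networks*, Adv. Math. 338 (2018).
* [LP] T. Lam, P. Pylyavskyy, *Electrical networks and Lie theory*, Algebra Number Theory 9 (2015).
* [Lu] D. Luna, *La variété magnifique modèle*, J. Algebra 313 (2007).
* [Su] Y. Su, *Electrical Lie algebra of classical types*, arXiv (2014).
* [Ta] E. Taft, *Invariant Wedderburn factors*, Illinois J. Math. 1 (1957).
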